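# A short proof that bandwidth can be 2-approximated in $O(1.9797^n)$ time and polynomial space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fürer, Gaspers and Kasiviswanathan showed that the bandwidth of an $n$-vertex graph can be approximated within a factor of 2 in $O(1.9797^n)$ time and polynomial space. We give a short, self-contained proof. Their subroutines and case-by-case algorithms are replaced by one counting recurrence and one application of inclusion–exclusion. The running time can be checked by hand.

## 1. Introduction

Let $G=(V,E)$ be a graph on $n$ vertices, and let $[n]=\{1,\dots,n\}$ be the set of *positions*. For $S\subseteq V$, the *stretch* of a map $f\colon S\to[n]$ is the maximum of $|f(u)-f(v)|$ over the edges $uv$ of $G[S]$, or $0$ if there are none. A *layout* is a bijection $V\to[n]$. The *bandwidth* $\operatorname{bw}(G)$ is the least stretch of a layout.

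**Theorem** (Fürer, Gaspers and Kasiviswanathan [7]). *There is a deterministic algorithm that, given an $n$-vertex graph $G$, finds a layout of stretch at most $2\operatorname{bw}(G)$ in $O(1.9797^n)$ time and polynomial space.*

**Previous results.** Cygan and Pilipczuk compute the bandwidth exactly in $O(4.39^n)$ time and exponential space [4], or in $O(9.363^n)$ time and polynomial space [5]. Building on a method of Feige and Kilian (see [6]), Cygan, Kowalik, Pilipczuk and Wykurz [3] gave a 2-approximation in $3^n n^{O(1)}$ time and a 3-approximation in $2^n n^{O(1)}$ time. The theorem improves both approximations. It is still the bound quoted for ratio 2 in recent work [2], and we know of no proof other than the original one.

That proof cuts $[n]$ into $k$ buckets, guesses the vertices of a middle bucket, and sends each remaining component to the left or to the right. The components then compete for room in the buckets. To handle this, the proof uses:

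- a $3^n$ branching subroutine;
- a dynamic program over partial bucket arrangements, with many kinds of transition;
- separate treatments of small and large components;
- eight strategies covering $3\le k\le 26$, and another algorithm for $k\ge 27$.

The time bound is then read from a table of fourteen cases.

**What is new.** The theorem and its constant are those of [7]. Our contribution is a simpler proof, based on two changes.

1. *We count maps that need not be injective.* Components then no longer compete for room, so their counts multiply. Inclusion–exclusion restores injectivity at the end.
2. *We use no fixed grid of buckets.* Each long interval is split at its own centre, so the number of buckets and its parity play no role.

None of the four ingredients listed above is needed. One algorithm handles all graphs of bandwidth at least 2, connected or not.

The idea of guessing a middle block and splitting into components comes from [7]. Confining the neighbours of a vertex to a widened interval appears in [3]. The inclusion–exclusion step is that of Ryser's formula [8], which Amini, Fomin and Saurabh [1] applied to bandwidth, and grouping its terms by symmetry is standard. We use no result of these papers as a black box.

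## 2. Good maps

Fix an integer $b$ with $2\le b\le n$, a candidate for the bandwidth. The *length* of an interval of positions is its number of elements.

We build a rooted tree of intervals with root $[n]$. Consider a node $I$ of length $m$.

- If $m\le 2b$, then $I$ is a leaf.
- If $2b<m<3b$, the *window* $W_I$ consists of the last $m-2b$ positions of $I$. The only child of $I$ is the leaf $I\setminus W_I$.
- If $m\ge 3b$, the *window* $W_I$ consists of the middle $b$ positions of $I$, and we call it *central*. The children of $I$ are the two intervals forming $I\setminus W_I$, of lengths $\lfloor (m-b)/2\rfloor$ and $\lceil (m-b)/2\rceil$.

The tree has depth $O(\log n)$, and every window has length at most $b$. Let $W_I^+$ be the set of positions of $I$ within distance $b$ of some position of $W_I$.

Cut $[n]$ at both ends of every $W_I$ and every $W_I^+$, and call the resulting intervals *cells*. Every node, every $W_I$ and every $W_I^+$ is a union of cells.

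**Definition.** Let $I$ be a node and let $S\subseteq V$. A map $f\colon S\to I$ is *$I$-good* if $|S|\le |I|$ and either $I$ is a leaf or the set $X=f^{-1}(W_I)$ satisfies the following conditions.

- **(G1)** $|X|\le |W_I|$.
- **(G2)** Every vertex of $S$ with a neighbour in $X$ is mapped into $W_I^+$.
- **(G3)** For every component $C$ of $G[S\setminus X]$, the restriction $f|_C$ is a $J$-good map into some child $J$ of $I$.

We identify a component with its vertex set, and write *good* for $[n]$-good.

**Lemma 1.**

(a) *Every injective map $S\to I$ of stretch at most $b$ is $I$-good.*

(b) *Every $I$-good map has stretch at most $2b-1$.*

(c) *If $f$ is $I$-good and $g(v)$ lies in the same cell as $f(v)$ for all $v\in S$, then $g$ is $I$-good.*

*Proof.* All three statements are immediate when $I$ is a leaf. For the other nodes we use induction.

(a) Injectivity gives $|S|\le|I|$ and (G1), and the bound on the stretch gives (G2). If $I$ has two children, then $b$ positions lie between them, so no edge has its ends mapped into different children. Hence each component of $G[S\setminus X]$ is mapped into a single child, and (G3) follows by induction.

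(b) An edge with an end in $X$ has that end mapped into $W_I$ and its other end mapped into $W_I^+$. The two images differ by at most $|W_I|-1+b\le 2b-1$. Every other edge lies in a component of $G[S\setminus X]$, where induction applies.

(c) The sets $I$, $W_I$ and $W_I^+$ are unions of cells. So $g$ maps $S$ into $I$, has the same set $X$ as $f$, and satisfies (G1) and (G2). Induction gives (G3). ∎

It therefore suffices to find a good layout whenever one exists.

## 3. The algorithm

### Counting good maps

Give each vertex $v$ a *list* $L(v)\subseteq[n]$. A map $f$ *respects* $L$ if $f(v)\in L(v)$ for every $v$ in its domain. Let $Z(I,S,L)$ be the number of $I$-good maps $S\to I$ that respect $L$.

If $|S|>|I|$, this number is $0$. Otherwise it equals $\prod_{v\in S}|L(v)\cap I|$ when $I$ is a leaf, and at any other node

$$
Z(I,S,L)=\sum_{\substack{X\subseteq S\\ |X|\le |W_I|}}\ \Bigl(\prod_{v\in X}|L(v)\cap W_I|\Bigr)\ \prod_{C}\ \sum_{J} Z(J,C,L_X). \tag{1}
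$$

Here $C$ ranges over the components of $G[S\setminus X]$ and $J$ ranges over the children of $I$. The list $L_X(v)$ is $L(v)\cap W_I^+$ if $v$ has a neighbour in $X$, and is $L(v)$ otherwise.

Formula (1) restates the definition. We choose $X$, then the images of its vertices, and then, independently for each component $C$, a child $J$ and a $J$-good map $C\to J$. The lists $L_X$ enforce (G2). Since the window and the children are pairwise disjoint, each $I$-good map respecting $L$ arises exactly once.

### Counting good layouts

Let $Q_1,\dots,Q_s$ be the cells, and suppose that every list is a union of cells. Let $A(L)$ be the number of good layouts that respect $L$. For $P\subseteq[n]$, write $L\cap P$ for the lists $L(v)\cap P$.

A map $V\to[n]$ is a layout exactly when it misses no position. By inclusion–exclusion,

$$
A(L)=\sum_{P\subseteq[n]}(-1)^{n-|P|}\,Z([n],V,L\cap P).
$$

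Permuting positions within cells preserves the lists $L(v)$, and it preserves goodness by Lemma 1(c). Hence the summand depends only on the numbers $p_i=|P\cap Q_i|$. For a vector $p=(p_1,\dots,p_s)$ with $0\le p_i\le|Q_i|$, let $P_p$ consist of the first $p_i$ positions of each cell $Q_i$. Then

$$
A(L)=\sum_{p}(-1)^{n-\sum_i p_i}\ \Bigl(\prod_{i=1}^s\binom{|Q_i|}{p_i}\Bigr)\ Z([n],V,L\cap P_p). \tag{2}
$$

### Finding a layout

If $G$ is a disjoint union of paths, list the paths one after another. This layout is optimal. Otherwise $\operatorname{bw}(G)\ge2$, and we proceed as follows.

1. Set every list to $[n]$. Find the least $b\ge2$ for which $A(L)>0$.
2. For each vertex in turn, replace its list by a single cell, trying the cells until one keeps $A(L)>0$.
3. Fill each cell with the vertices assigned to it, in any order.

By Lemma 1(a), Step 1 finds some $b\le\operatorname{bw}(G)$. In Step 2 a suitable cell always exists, since any good layout respecting the current lists supplies one. At the end of Step 2, some good layout respects the lists, so each cell $Q_i$ has been assigned exactly $|Q_i|$ vertices. Step 3 therefore produces a layout, which is good by Lemma 1(c). By Lemma 1(b), its stretch is at most $2b-1<2\operatorname{bw}(G)$.

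The algorithm evaluates (2) $O(n^2)$ times. We evaluate (1) and (2) term by term, keeping only running sums and products. The recursion has depth $O(\log n)$, and all numbers have absolute value at most $(2n)^n$. So the space used is polynomial.

## 4. The running time

We bound the number of terms in (2), and then the cost of one term. The number of terms is $M=\prod_{i}(|Q_i|+1)$.

**Lemma 2.** *We have $M\le n^{O(n/b)}$ and $M\le 2^b\cdot1.93^n$.*

*Proof.* Let $q\le n/b$ be the number of central windows. Deleting them from $[n]$ leaves $q+1$ *gaps*, which are the maximal nodes of length less than $3b$. Each gap contains at most one window, and each window causes at most four cuts. So there are $O(n/b)$ cells, which gives the first bound.

If $q\ge1$, every gap has length at least $b$. Thus each set $W_I^+$ lies either within a gap, or within the union of the central window $W_I$ and its two adjacent gaps. It follows that no central window is cut, so $q$ of the cells have length $b$.

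Since $n\le qb+3b(q+1)$, we have $qb\ge n/4-b$. Use $b+1\le 3^{b/2}$ for these $q$ cells, which holds because $b\ge2$. Use $|Q_i|+1\le2^{|Q_i|}$ for the other cells. This gives

$$
M\le 2^n\bigl(\sqrt3/2\bigr)^{qb}\le 2^n\bigl(\sqrt3/2\bigr)^{n/4-b}\le 2^b\cdot192^{n/8}\le 2^b\cdot 1.93^n. \qquad ∎
$$

Write $\binom{m}{\le w}=\sum_{i=0}^{w}\binom mi$. Put $T(m)=1$ for $m\le2b$. For $m>2b$, an interval $I$ of length $m$ has a window of length $w=\min(b,m-2b)$, and we put

$$
T(m)=\binom{m}{\le w}\cdot\max_{J\text{ a child of }I}T(|J|).
$$

A call of (1) at $I$ has $|S|\le m$, so it considers at most $\binom m{\le w}$ sets $X$. For each $X$ it does polynomial work and makes at most $2n$ recursive calls. As the depth is $O(\log n)$, one term of (2) takes time $T(n)\,n^{O(\log n)}$.

Define the constant $c$ by

$$
c^7=6\,(7/6)^7\cdot 2\,(3/2)^3=\frac{7^7}{6912}=119.146\ldots
$$

Then $c=1.97962\ldots$, which is less than $1.9797$.

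**Lemma 3.** *We have $T(n)\le n^{O(b\log n)}$, and $T(m)\le c^{m+1}$ for all $m$.*

*Proof.* The first bound holds because each of the $O(\log n)$ levels contributes a factor of at most $(n+1)^b$.

For the second we use induction on $m$, together with the following estimate, valid for every $r\ge1$:

$$
\binom m{\le w}\le\sum_{i=0}^m\binom mi r^{w-i}=r^w(1+1/r)^m. \tag{3}
$$

The claim is trivial for $m<2b$.

*Suppose $2b\le m\le5b$.* Any children are leaves, so (3) with $r=2$ gives

$$
T(m)\le 2^{\min(b,\,m-2b)}\,(3/2)^m. \tag{4}
$$

Since $\min(b,m-2b)\le m/3$, this is at most $(27/4)^{m/3}<1.89^m$.

*Suppose $5b<m\le10b$.* Write $\lceil (m-b)/2\rceil=3b+d$, where $d$ may be negative. Then $m\le7b+2d\le m+1$. Both children have lengths between $2b$ and $5b$, and the right side of (4) increases with the length. So (3) with $r=6$, together with (4), gives

$$
T(m)\le 6^b(7/6)^{7b+2d}\cdot2^{\,b+\min(0,d)}(3/2)^{3b+d}
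=c^{7b}\cdot\begin{cases}(49/24)^d&\text{if }d\ge0,\\ (49/12)^d&\text{if }d<0.\end{cases}
$$

Since $49/24<c^2<49/12$, this is at most $c^{7b+2d}\le c^{m+1}$.

*Suppose $m>10b$.* Since $6<1.2^{10}$, estimate (3) with $r=6$ gives

$$
\binom m{\le b}\le1.2^m(7/6)^m=1.4^m\le c^{m/2}.
$$

The children have length at most $m/2$, so by induction $T(m)\le c^{m/2}\cdot c^{m/2+1}=c^{m+1}$. ∎

**Proof of the theorem.** Section 3 proved correctness and the space bound. For a given $b$, one evaluation of (2) takes time $M\cdot T(n)\cdot n^{O(\log n)}$. Lemmas 2 and 3 show that one of $M$ and $T(n)$ is always subexponential:

- If $b\ge\sqrt n$, then $M\le 2^{O(\sqrt n\log n)}$ and $T(n)\le c^{n+1}$.
- If $b<\sqrt n$, then $T(n)\le 2^{O(\sqrt n\log^2 n)}$ and $M\le2^{\sqrt n}\cdot1.93^n$.

There are $O(n^2)$ evaluations, so the total time is $c^n\,2^{O(\sqrt n\log^2n)}$. Since $c<1.9797$, this is $O(1.9797^n)$. ∎
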